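\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact critical synchronization of two-dimensional self-rotating clock models for all $q\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that noisy discrete-state oscillators with short-range interactions can sustain a critical synchronized phase at all scales in two dimensions (2D). In the self-rotating $q$-state clock model with Glauber rates, Wu and Yang found such a phase only for $q\ge5$ and only below a Kardar-Parisi-Zhang (KPZ) crossover length. We keep their Hamiltonian, constant torque and local detailed balance, and change only the kinetic prefactor of the rates. For explicit prefactors with exponentially decaying range, we obtain the steady state exactly. For every $q\ge3$ and strong enough torque, correlations are algebraic at all distances, and an $\ell\times\ell$ window oscillates coherently for a time at least of order $\ell^{2-\eta}$, with $\eta$ as small as desired. At any fixed torque and large $q$, an $O(q^{-2})$ correction to the Glauber rates suffices, and synchronization sets in exactly at the Berezinskii-Kosterlitz-Thouless (BKT) point of the XY model. The rotation frequency is independent of a phase twist, whereas for Glauber rates it depends on the twist at relative order $q^{-2}$.
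\end{abstract}

\maketitle

\emph{Introduction.}---
Whether locally coupled noisy oscillators can keep a common rhythm depends strongly on dimension. For oscillators with finitely many states, Maes and Shlosman conjectured rotating phases in driven clock models~\cite{MS}. Jahnel and K\"ulske constructed such phases in three or more dimensions, using many states and rates of exponentially decaying range~\cite{JK}. Long-range interactions allow them in one and two dimensions~\cite{JKo}.

For short-range interactions in 2D, simulations of three- and four-state models find no synchronized phase~\cite{Wood,Avni}. Moreover, the phase of an oscillating medium generically acquires a KPZ nonlinearity, which is expected to destroy even algebraic order~\cite{Grinstein,Daviet}. Field theory suggests ways around this obstruction, such as strong spatial anisotropy~\cite{Altman} or an additional conserved field~\cite{Mukherjee}.

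Wu and Yang~\cite{WY} recently simulated the 2D self-rotating $q$-state clock model with Glauber rates. They observed a critical synchronized phase, with algebraic correlations and a coherence time that grows with system size. Their phase has two limitations. It requires $q\ge5$, which they relate to the quasi-long-range order of the undriven model. It is also pre-asymptotic, since their renormalization group analysis predicts that it ends at a finite length $L^*$. Do these limitations follow from the discreteness and the thermodynamics of the model?

In this Letter, we show that neither does. Local detailed balance leaves the kinetic prefactor of the rates free~\cite{ME}, and a suitable choice gives a critical synchronized phase with $L^*=\infty$ for every $q\ge3$. This range is optimal, because the two senses of rotation coincide for $q=2$. We build on the discretized XY measures of van Enter, K\"ulske and Opoku~\cite{EKO} and on the rotation flux of Ref.~\cite{JK}. The argument of Ref.~\cite{JK} rotates symmetry-broken Gibbs states, which short-range XY models lack in 2D. We replace it by an inequality that bounds the coherence time from below by a static susceptibility.

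\emph{Model.}---
Spins $s_i\in\mathbb Z_q$ sit on a periodic $L\times L$ square lattice, with angles $\theta_i=as_i$ and $a=2\pi/q$. In units of $k_BT$, the energy is
\begin{equation}\label{H}
H(s)=-J\sum_{\av{i,j}}\cos(\theta_i-\theta_j).
\end{equation}
A constant torque $f_0>0$ does work $f=af_0$ in each forward step. Let $s^i$ be the configuration $s$ with spin $i$ advanced by one step, and let $\Delta E_i=H(s^i)-H(s)$. The most general single-step rates obeying local detailed balance are
\begin{equation}\label{rates}
\begin{aligned}
w(s\to s^i)&=\gamma_i(s)/(1+e^{\Delta E_i-f}),\\
w(s^i\to s)&=\gamma_i(s)/(1+e^{f-\Delta E_i}).
\end{aligned}
\end{equation}
The Glauber rates of Ref.~\cite{WY} have $\gamma\equiv1$.

We call $\gamma$ \emph{admissible} if it has three properties, with constants independent of $L$. It respects the lattice symmetries and the global $\mathbb Z_q$ rotation. It lies between two positive constants. Finally, $\gamma_i$ changes by $O(e^{-d/\xi})$ when spins farther than $d$ from $i$ are changed. The rates are then short-ranged in the same sense as those of Ref.~\cite{JK}.

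In the steady state, let $G(x)=\av{\cos(\theta_x-\theta_0)}$. For a set $B$ of sites, define the complex magnetization $M_B=|B|^{-1}\sum_{x\in B}e^{\ii\theta_x}$ and
\begin{equation}
\chi_B=|B|\av{|M_B|^2},\quad
C_B(t)=\frac{\av{M_B^*(0)M_B(t)}}{\av{|M_B|^2}}.
\end{equation}
For the whole lattice we write $\chi$ and $C$. The autocorrelation measured in Ref.~\cite{WY} is $\mathrm{Re}\,C$.

Set $\omega=af/2$. We sample $q$ times per period, at the \emph{ticks} $t_n=na/\omega$. The coherence time $\tau_B$ is the first tick at which $|C_B(t_n)-e^{\ii\omega t_n}|>1/2$, and $\tau_c$ is its value for the whole lattice. The system is \emph{critically synchronized} with exponent $\eta\in(0,1]$ if, for some $c,c',\eta'>0$,
\begin{subequations}\label{CS}
\begin{gather}
c|x|^{-\eta}\le G(x)\le c'|x|^{-\eta'}\quad(x\ne0),\label{CSa}\\
\tau_B\ge c\,\ell^{2-\eta}\quad\text{for all $\ell\times\ell$ windows $B$},\label{CSb}\\
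cL\le\tau_c\le c'L^2\quad\text{for all large $L$}.\label{CSc}
\end{gather}
\end{subequations}
The first two lines refer to the lower and upper limits as $L\to\infty$, so they leave no room for a crossover length.

\emph{Exact steady state.}---
Introduce auxiliary continuous rotors $\phi_i$ with probability density
\begin{equation}
\nu(\phi)\propto\exp\Big[\sum_{i<j}K_{ij}\cos(\phi_i-\phi_j)\Big].
\end{equation}
The couplings $K_{ij}\ge0$ have finite range and the lattice symmetries. We assume throughout that
\begin{equation}\label{cond}
\kappa a^2\le9,\qquad \kappa=\textstyle\sum_jK_{ij}.
\end{equation}
The rotors serve only to define $\gamma$. The process itself is Markovian on the $q$-state spins.

The \emph{cell} of $s$ is the set where $|\phi_i-\theta_i|<a/2$ for all $i$. Let $\mu(s)$ be the integral of $\nu$ over this cell, and $\sigma_i(s)$ its integral over the face shared by the cells of $s$ and $s^i$. We choose
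\begin{equation}\label{gamma}
\begin{aligned}
\gamma_i(s)&=\omega\,\frac{\sigma_i(s)}{\mu(s)}\,
\frac{1+e^{\Delta E_i-f}}{1-e^{\delta_i-f}},\\
\delta_i&=\Delta E_i+\ln[\mu(s^i)/\mu(s)].
\end{aligned}
\end{equation}
Since $|\partial_i\ln\nu|\le\kappa$, we have
\begin{equation}\label{crude}
|\ln(a\sigma_i/\mu)|\le\kappa a,\qquad|\delta_i|\le(4J+\kappa)a.
\end{equation}
Thus $\gamma$ lies between positive constants whenever
\begin{equation}\label{drive}
f>\sup_{L,s,i}\delta_i,
\end{equation}
which we also assume.

The probability fluxes $A_i^+=\mu(s)w(s\to s^i)$ and $A_i^-=\mu(s^i)w(s^i\to s)$ have ratio $A_i^-/A_i^+=e^{\delta_i-f}$. Equation~\eqref{gamma} therefore gives
\begin{equation}\label{flux}
A_i^+-A_i^-=\omega\sigma_i(s).
\end{equation}
This is the flux through the face when all rotors turn rigidly at speed $\omega$~\cite{JK}. Because $\sum_i\partial_i\nu=0$, the total flux out of each cell vanishes. Hence $\mu$ is a steady state, and it is the only one because the chain is irreducible.

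Locality rests on the fact that rotors confined to a cell screen perturbations, even when $\nu$ is critical. This idea is from Ref.~\cite{EKO}. Appendix A proves a version that is sharp enough for $q=3$.

\textbf{Lemma 1.} \emph{Confine each rotor to an arc of length $a$ or to a point. If two confinements differ only on a set $S$ of sites, the two conditioned measures can be coupled so that the mean angular distance at each site $j$ obeys}
\begin{equation}\label{screen}
d_j\le\pi\sum_{i\in S}D_{ji},\qquad D=\sum_{m\ge0}(vK)^m,
\end{equation}
\emph{where $v>0$ is a constant with $v\kappa<0.997$. The same holds if one rotor is deleted.}

The matrix $D$ has exponentially decaying entries and row sums $1/(1-v\kappa)$. Now delete rotor $i$ and confine the others according to $s$. Both $\sigma_i/\mu$ and $\mu(s^i)/\mu(s)$ are ratios of averages in this system. The averaged functions are smooth and positive, and involve only the rotors coupled to $i$. By Lemma 1, they respond exponentially weakly to distant spins, so $\gamma$ is admissible. Pinning the rotors outside a large box shows in the same way that $\gamma$ converges as $L\to\infty$.

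\emph{Coherence time.}---
A steady current does not imply synchronization, since independent spins also carry one. The following bound shows that the magnetization follows the rigid rotation for a time of order $\chi_B$.

\textbf{Proposition 1.} \emph{There is a constant $\Gamma$, independent of $L$ and $B$, such that at every tick}
\begin{equation}\label{main}
|C_B(t_n)-e^{\ii\omega t_n}|\le\Gamma t_n/\chi_B.
\end{equation}

\emph{Proof.} We interpolate between the stochastic dynamics and the rigid rotation. Regard $M_B$ as a function of $\phi$ that is constant on cells, and put $F_t(\phi)=M_B^*(\phi-\omega t)$, with all angles shifted. Let $g_t(s)$ be the $\nu$-average of $F_t$ over the cell of $s$. Let $h_{t,i}(s)$ be its average over the face between $s$ and $s^i$.

Fix a tick $T$. For $0\le t\le T$, put $\psi_t=e^{(T-t)\mathcal W}M_B$, where $\mathcal W$ is the Markov generator acting on observables. The function $\Phi(t)=\av{g_t\psi_t}$ is continuous. A shift by $a$ permutes the cells, so $g_T=e^{\ii\omega T}M_B^*$ and
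\begin{equation}\label{ends}
\Phi(T)-\Phi(0)=[e^{\ii\omega T}-C_B(T)]\av{|M_B|^2}.
\end{equation}

The density $\nu F_t$ is transported rigidly. Between ticks, its flux through a face is $\omega\sigma_ih_{t,i}$. Write $\nabla_i\psi=\psi(s^i)-\psi(s)$ and drop the index $t$. Summation by parts and Eq.~\eqref{flux} give
\begin{align}
\Phi'&=\sum_{s,i}\nabla_i\psi\,[\omega\sigma_ih_i-A_i^+g(s)+A_i^-g(s^i)]\nonumber\\
&=\sum_{s,i}\nabla_i\psi\,\{A_i^+[h_i-g(s)]-A_i^-[h_i-g(s^i)]\}.\label{dPhi}
\end{align}

A face and an adjacent cell are confinements that differ only at $i$. Also, $|B|F_t$ is a sum over $x\in B$ of single-rotor functions of modulus one. For $x=i$, the two averages of such a function differ by at most $2$. For $x\ne i$, replace the function by its conditional mean given all other rotors, which is the same in both confinements. The derivative of this mean with respect to $\phi_j$ is $K_{xj}$ times a covariance of modulus at most one. By Lemma 1, the two averages differ by at most $\pi(KD)_{xi}$. Both square brackets in the last line of Eq.~\eqref{dPhi} are thus bounded in modulus by
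\begin{equation}
y_i=|B|^{-1}\sum_{x\in B}(2I+\pi KD)_{xi}.
\end{equation}
The row and column sums of $2I+\pi KD$ equal $c_1=2+\pi\kappa/(1-v\kappa)$. Hence $y_i\le c_1/|B|$ and $\sum_iy_i=c_1$, so that $\sum_iy_i^2\le c_1^2/|B|$.

Stationarity of $\mu$ gives the dissipation identity
\begin{equation}
\frac{d}{dt}\av{|\psi_t|^2}=\sum_{s,i}(A_i^++A_i^-)|\nabla_i\psi_t|^2.
\end{equation}
If $\bar w$ bounds all rates, then $\sum_sA_i^\pm\le\bar w$. We integrate Eq.~\eqref{dPhi} and apply the Cauchy-Schwarz inequality in $(s,i,t)$:
\begin{equation}\label{CSineq}
|\Phi(T)-\Phi(0)|^2\le\frac{2\bar wc_1^2T}{|B|}\av{|M_B|^2-|\psi_0|^2}.
\end{equation}
Let $\epsilon=|C_B(T)-e^{\ii\omega T}|$. Another use of Cauchy-Schwarz gives $\av{|\psi_0|^2}\ge|C_B(T)|^2\av{|M_B|^2}$, and $1-|C_B(T)|^2\le2\epsilon$. Equations~\eqref{ends} and \eqref{CSineq} now yield $\epsilon^2\le4\bar wc_1^2T\epsilon/\chi_B$. This is Eq.~\eqref{main} with $\Gamma=4\bar wc_1^2$. $\square$

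It follows that
\begin{equation}\label{lower}
\tau_B\ge\chi_B/(2\Gamma).
\end{equation}
In particular $\tau_c\ge L^2R^2/(2\Gamma)$, where $R$ is the mean modulus of the total magnetization, the order parameter of Ref.~\cite{WY}.

An upper bound follows from the randomness of the jump times, in the spirit of Ref.~\cite{Mountford}. Write $\mathcal W=\Lambda(P-1)$ with $\Lambda=2\bar wL^2$. The matrix $P$ is stochastic and preserves $\mu$, so it is a contraction in mean square. Then $e^{t\mathcal W}$ is the average of $P^N$ over a Poisson variable $N$ of mean $\Lambda t$. Differentiating the Poisson weights gives
\begin{equation}
|C'(t)|\le\mathbb E|N/t-\Lambda|\le\sqrt{\Lambda/t}.
\end{equation}
The factors $e^{-\ii\omega t_n}$ sum to zero over $q$ consecutive ticks. After time $t$, the mean of $e^{-\ii\omega t_n}C(t_n)$ over such ticks therefore has modulus at most $(2\pi/\omega)\sqrt{\Lambda/t}$. This modulus is at least $1/2$ if all the ticks precede $\tau_c$. Hence $\tau_c\le c'L^2$.

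\emph{A critical synchronized phase at all scales ($q\ge3$).}---
Only static estimates remain. Let $G_1(x)$ be the average of $\cos(\phi_x-\phi_0)$ under $\nu$. Appendix B shows that
\begin{equation}\label{sandwich}
\Big[\frac{\sin(a/2)}{a/2}\Big]^2G_1(x)\le G(x)\le G_1(x).
\end{equation}
We use three known facts about ferromagnetic XY models.

(F1) Cosines of integer combinations of angles have nonnegative means and covariances. In particular, correlations increase with every coupling~\cite{Ginibre}.

(F2) For finite-range couplings in 2D, $G_1(x)\le c'|x|^{-\eta'}$ for some $\eta'>0$~\cite{McS}.

(F3) The nearest-neighbor model with coupling $\beta$ has a finite critical value $J_{\rm BKT}$. Its infinite-volume correlation, with free boundary conditions, decays exponentially for $\beta<J_{\rm BKT}$ and is at least $c/|x|$ for $\beta\ge J_{\rm BKT}$~\cite{EL}. For large $\beta$ it is at least $c|x|^{-\eta(\beta)}$, with $\eta(\beta)\to0$ as $\beta\to\infty$~\cite{FS}.

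Fact (F3) has finite-size consequences. In a free square, sum the correlations between the center and the boundary sites. By the Lieb-Rivasseau inequality~\cite{LR}, a sum below one implies exponential decay, both in infinite volume and on large tori. For $\beta<J_{\rm BKT}$, large squares have such a sum. For $\beta\ge J_{\rm BKT}$, every square has sum at least one. Adding concentric boundaries and using (F1), the correlations with the center of a free square of side $L$ then sum to at least $cL$.

For small $q$, condition~\eqref{cond} forbids strong couplings. At $q=3$ it allows $\kappa=2.05$, just above the mean-field threshold $\kappa=2$ (see Ref.~\cite{JKmf} for discretized mean-field rotors). Appendix C shows that this margin is enough.

\textbf{Lemma 2.} \emph{Let $\kappa>2$ and $\eta>0$. There is a finite $r$ such that the couplings $K_{ij}=\kappa/[4r(r+1)]$, for $0<|i-j|_\infty\le r$, give $\liminf_{L\to\infty}G_1(x)\ge c|x|^{-\eta}$ for $x\neq0$, and $\sum_xG_1(x)\ge cL$ for large $L$.}

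\textbf{Theorem 1.} \emph{Let $q\ge3$, $J\ge0$, $f_0>4J+2$ and $\eta\in(0,1]$. There is an admissible prefactor for which the model~\eqref{rates} is critically synchronized with exponent $\eta$.}

\emph{Proof.} Choose $2<\kappa<\min(2.05,f_0-4J)$ and take the couplings of Lemma 2. Condition~\eqref{cond} holds because $2.05(2\pi/3)^2<9$, and condition~\eqref{drive} follows from Eq.~\eqref{crude}. Lemma 2, (F2) and Eq.~\eqref{sandwich} give Eq.~\eqref{CSa}. They also give $\chi_B\ge c\ell^{2-\eta}$ as $L\to\infty$, and $\chi=\sum_xG(x)\ge cL$. Equation~\eqref{lower} and the upper bound on $\tau_c$ give Eqs.~\eqref{CSb} and \eqref{CSc}. $\square$

The theorem includes $q=3$ and $4$, whose undriven models have no quasi-long-range ordered phase. It even includes $J=0$, where the alignment is entirely kinetic.

The temporal order is visible in a single spin. Consider its power at the rotation frequency,
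\begin{equation}
S_n=\Big\langle\Big|\frac1n\sum_{m=0}^{n-1}e^{\ii[\theta_0(t_m)-\omega t_m]}\Big|^2\Big\rangle.
\end{equation}
By convexity and translation invariance, replacing $e^{\ii\theta_0}$ by $M_B$ can only lower this quantity. Proposition 1 then gives $S_n\ge(1-\Gamma t_n/\chi_B)\av{|M_B|^2}$. Taking $\ell$ to be a large multiple of $n^{1/(2-\eta)}$, we obtain
\begin{equation}
\liminf_{L\to\infty}S_n\ge c\,n^{-\eta/(2-\eta)}.
\end{equation}
A summable autocorrelation would give $S_n=O(1/n)$. For $\eta<1$ this excludes exponential decay, and also the stretched exponential decay expected in a KPZ phase.

\emph{Phase diagram near the Glauber rates.}---
For larger $q$ we can take nearest-neighbor rotors with $K_{ij}=J$, so that $\kappa=4J$. The two terms of $\delta_i$ then nearly cancel. Appendix D shows that
\begin{equation}\label{fine}
|\delta_i|\le\tfrac23J(4J+3)a^3.
\end{equation}

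\textbf{Theorem 2.} \emph{Let $J\le(3q/4\pi)^2$ and $f_0>\frac23J(4J+3)a^2$. With these couplings the prefactor~\eqref{gamma} is admissible, and:}

\emph{(i) For $J<J_{\rm BKT}$, $G$ decays exponentially.}

\emph{(ii) For $J\ge J_{\rm BKT}$, the model is critically synchronized with exponent $1$, and with exponent $\eta(J)$ for large $J$.}

\emph{(iii) At fixed $J$ and $f_0$, $\gamma_i(s)=1+O(q^{-2})$ as $q\to\infty$, uniformly in $L$, $s$ and $i$.}

\emph{Proof.} The hypotheses and Eq.~\eqref{fine} give conditions~\eqref{cond} and \eqref{drive}. Part (i) follows from Eq.~\eqref{sandwich} and the finite-size form of (F3). Part (ii) follows as in Theorem 1, with (F1) and (F3) in place of Lemma 2. Part (iii) is proved in Appendix D. $\square$

Within this parameter range, the transition line is exactly $J=J_{\rm BKT}$, independent of $q$ and of the torque. The range contains any given $J$ and $f_0>0$ once $q$ is large. If one accepts the numerical value $J_{\rm BKT}\approx1.12$~\cite{Hasenbusch}, it contains a synchronized region for every $q\ge5$.

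\emph{KPZ nonlinearity.}---
The KPZ coefficient $\lambda$ is the curvature of the rotation rate as a function of an imposed phase gradient $k$~\cite{MC}. We impose the gradient through the twist $\theta_{x+Le_1}=\theta_x+kL$, with $kL$ a multiple of $a$. Our construction applies unchanged when the rotors carry the same twist. Each $\phi_i$ is still uniformly distributed, so $\sum_s\sigma_i(s)=q/2\pi$. The mean angular velocity is therefore
\begin{equation}
a\sum_s(A_i^+-A_i^-)=\omega
\end{equation}
for every $k$ and $L$. In this sense the KPZ nonlinearity vanishes exactly.

Glauber rates behave differently. At fixed $L$, $J$ and $f_0$, Appendix D gives their mean angular velocity as
\begin{equation}\label{glauber}
\omega_G(k)=\omega\Big[1-\frac{a^2f_0^2}{12}+\frac{a^2}{2}\,\varepsilon(k)+o(a^2)\Big],
\end{equation}
where $\varepsilon(k)$ is the energy per site of the twisted equilibrium XY model. This energy does depend on the twist: for $|kL|<\pi$, $\varepsilon(k)/J\to-1-\cos k$ as $J\to\infty$. The effect has the same order, $q^{-2}$, as the correction that removes it in Theorem 2. It comes from the nonlinear response of the Glauber rates to torque, which is absent from the phase equation of Ref.~\cite{WY}.

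Equation~\eqref{glauber} suggests $\lambda\approx\omega a^2J/2$ at large $J$. The phase stiffness and the noise strength are of order $a^2J$ and $a^2$, so the weak-coupling crossover formula~\cite{NT} would give $\ln L^*\sim Jq^4/f_0^2$ for Glauber rates. This is much slower growth than the double-exponential law proposed for $L^*$ in Ref.~\cite{WY}. The estimate in this paragraph is heuristic, because it exchanges limits and uses the renormalization group. None of our theorems depends on it.

\emph{Conclusion.}---
Short-range, thermodynamically consistent clocks with as few as three states can be critically synchronized at all scales in 2D, without lattice anisotropy or a conserved field. The threshold $q_c=5$ and the finite crossover length thus depend on the choice of kinetics. Our prefactors are tuned and have exponential tails, and we do not claim stability under generic perturbations, which should restore the KPZ term. We also have not closed the gap between the two bounds on $\tau_c$. The upper bound matches the $L^2$ scaling observed in Ref.~\cite{WY}. A natural next question is whether tuning one parameter of a nearest-neighbor prefactor to $\lambda=0$ gives the same phase.

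\clearpage
\onecolumngrid
\section*{End Matter}
\twocolumngrid

\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\emph{Appendix A: Proof of Lemma 1}

Let $u\in[-a/2,a/2]$ be the offset of a rotor from the center of its arc. Given all other rotors, its density $p$ satisfies $(\ln p)''\le\kappa$. Define $p_h\propto e^{\kappa u^2/2+hu}$ on the same interval, and let $v$ be the variance of $p_0$. We first show that $\mathrm{Var}_p\,u\le v$.

Choose $h$ so that $p_h$ and $p$ have the same mean. As $\ln(p/p_h)$ is concave, $p\ge p_h$ on some interval $[u_1,u_2]$ and $p\le p_h$ outside it. Thus $\int(u-u_1)(u-u_2)(p-p_h)\,du\le0$, which says that $\mathrm{Var}_p\,u\le\mathrm{Var}_{p_h}u$.

Next write two independent samples of $p_h$ as $m\pm z$, so that $\mathrm{Var}_{p_h}u=2\av{z^2}$. The density of $(|m|,z)$ is proportional to $e^{\kappa(m^2+z^2)}\cosh(2hm)$ on $|m|+|z|\le a/2$. The conditional mean of $z^2$ given $|m|$ is independent of $h$ and decreases with $|m|$, while $\cosh(2hm)$ increases with $|m|$. The variance is therefore largest at $h=0$.

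Put $\zeta=\kappa a^2/8\le9/8$. Integration by parts gives
\begin{equation}
v\kappa=\frac{2\zeta\int_0^1t^2e^{\zeta t^2}dt}{\int_0^1e^{\zeta t^2}dt}
=\frac{e^\zeta}{\int_0^1e^{\zeta t^2}dt}-1.
\end{equation}
The middle expression increases with $\zeta$. At $\zeta=9/8$ we have $e^\zeta<3.0803$. The denominator is $\sum_m\zeta^m/[m!(2m+1)]$, whose first five terms add up to more than $1.5428$. Hence $v\kappa<0.997$.

The rest is Dobrushin's comparison argument~\cite{Dobrushin}. A 1-Lipschitz function $F$ of $\phi_i$ has conditional variance at most $v$, so its conditional mean obeys
\begin{equation}
|\partial_j\av{F}|=K_{ij}\,|\mathrm{Cov}(F,\sin(\phi_i-\phi_j))|\le vK_{ij}.
\end{equation}
Moving $\phi_j$ by an angle $d$ thus moves the conditional law of $\phi_i$ by at most $vK_{ij}d$ in Wasserstein distance. Run heat-bath updates at the same random sites in both confinements, using the quantile coupling, which attains this distance. This Feller chain on a compact space has a stationary law, whose marginals are the two conditioned measures. Stationarity gives $d_i\le v\sum_jK_{ij}d_j$ for $i\notin S$, and trivially $d_i\le\pi$ for $i\in S$. Iteration gives Eq.~\eqref{screen}. Deleting a rotor only lowers the entries of $K$. $\square$

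\medskip
\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}
\emph{Appendix B: Correlations of spins and rotors}

Expand the step function $e^{\ii\theta(\phi)}=\sum_mb_me^{\ii m\phi}$. Here $b_0=0$, $b_1=\sin(a/2)/(a/2)$ and $\sum_m|b_m|^2=1$. Rotation invariance of $\nu$ gives
\begin{equation}
G=\sum_m|b_m|^2G_m,\quad G_m=\av{\cos m(\phi_x-\phi_0)}.
\end{equation}
By (F1), $G_m\ge0$. Equation~\eqref{sandwich} follows once we show that $G_m\le G_1$ for $m\ne0$ and $x\neq0$.

Take angles in $[-\pi,\pi]$ and condition on all $|\phi_i|$. The signs form an Ising ferromagnet with couplings $K_{ij}\sin|\phi_i|\sin|\phi_j|$, so two signs are at least as likely to agree as to differ. The even density $p$ of $\phi_x-\phi_0$ therefore satisfies $p(\alpha-\alpha')\ge p(\alpha+\alpha')$ for $\alpha,\alpha'\in[0,\pi]$. Hence $p'\le0$ on $[0,\pi]$, and
\begin{equation}
G_m=2\int_0^\pi\frac{\sin mt}{m}\,[-p'(t)]\,dt\le G_1,
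\end{equation}
because $|\sin mt|\le|m|\sin t$ on this interval.

\medskip
\renewcommand{\theequation}{C\arabic{equation}}
\setcounter{equation}{0}
\emph{Appendix C: Proof of Lemma 2}

Fix a large $\beta\ge J_{\rm BKT}$ with $\eta(\beta)\le\eta$. We bound $G_1$ from below by the nearest-neighbor correlation at coupling $\beta$ on a lattice of blocks.

\emph{Step 1: blocks.} Choose an integer $b\ge2$ with $\kappa(b-1)/(b+1)>2$, and put $K'=\kappa/[4b(b+1)]$. Take square blocks of side $\ell_0$, with $n=\ell_0^2$ sites, and set $r=b\ell_0$. Call two distinct blocks \emph{linked} if their maximum-norm distance on the block lattice is at most $b-1$. Any two sites in linked blocks have $K_{ij}\ge K'/n$.

A block has $4b(b-1)$ links, and $4b(b-1)K'>2$. Group the blocks into $m\times m$ \emph{superblocks}. Take $m$ so large that the mean number $z$ of links from a block into its own superblock satisfies $zK'>2$. Neither $b$ nor $m$ depends on $n$.

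Keep the largest square of superblocks that fits in the torus, with free boundaries. Lower the couplings to $K'/n$ between linked blocks and to zero elsewhere. By (F1), this lowers $G_1$.

Write the mean of $e^{\ii\phi}$ in block $U$ as $\rho_Ue^{\ii\alpha_U}$. Given the radii $\rho$, the angles form an XY model with couplings $nK'\rho_U\rho_V$ on links. Let $Z(\rho)$ be its partition function. Sites within a block are now exchangeable, so for sites $x,y$ in distinct blocks $X,Y$,
\begin{equation}
\begin{gathered}
G_1(x-y)\ge\av{\Psi(\rho)},\\
\Psi(\rho)=\rho_X\rho_Y\av{\cos(\alpha_X-\alpha_Y)}_\rho.
\end{gathered}
\end{equation}
By (F1), $\Psi$ increases with every radius.

\emph{Step 2: decoupling the radii.} The law of $\rho$ is a product measure weighted by $Z(\rho)$. Let $Z_0(\rho)$ be the partition function without the links between different superblocks, and let $\av{\cdot}_0$ denote the law weighted by $Z_0$. By (F1), $\partial_U\partial_V\ln Z_0\ge0$ for $U\ne V$, and $\partial_U\ln(Z/Z_0)\ge0$. The first property implies that increasing functions are positively correlated under $\av{\cdot}_0$~\cite{FKG}. The second then gives
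\begin{equation}
\av{\Psi}=\frac{\av{\Psi Z/Z_0}_0}{\av{Z/Z_0}_0}\ge\av{\Psi}_0.
\end{equation}
Under $\av{\cdot}_0$, different superblocks are independent.

\emph{Step 3: order in a superblock.} Let $n\to\infty$. By Cram\'er's theorem and Varadhan's lemma, the $m^2$ block means of an isolated superblock concentrate on the minimizers of
\begin{equation}
\sum_U\mathcal I(\rho_U)-K'\sum_{\text{links}}\rho_U\rho_V\cos(\alpha_U-\alpha_V).
\end{equation}
Here $\mathcal I(\rho)=\rho^2+O(\rho^4)$ is the rate function for the mean of uniform unit vectors. Aligned blocks with a common small radius give $m^2\rho^2(1-zK'/2)+O(\rho^4)<0$, so no minimizer vanishes identically.

Aligning the angles of a minimizer gives another minimizer. If it had a zero radius linked to a positive one, raising the zero radius would lower the functional at first order. All radii of all minimizers are thus positive. By compactness they exceed some $2\rho_0>0$. Call a superblock \emph{good} if all its radii exceed $\rho_0$. Its probability $p_n$ of being good tends to one.

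\emph{Step 4: removing the dilution.} Here we adapt the use by Dario and Garban~\cite{DG} of Wells' inequality~\cite{Wells}. Let $e_U\in\{0,1\}$ indicate that the superblock containing $U$ is good. If $nK'\rho_0^2\ge4\beta$, then (F1) gives
\begin{equation}
\Psi\ge\rho_0^2\Psi_1(e),\quad\Psi_1(e)=e_Xe_Y\av{\cos(\alpha_X-\alpha_Y)}_e.
\end{equation}
The last average uses couplings $4\beta e_Ue_V$ between nearest-neighbor blocks.

Let $Q(e)$ be the law proportional to the partition function of this diluted model. At most $4m^2$ bonds touch a superblock. Under $Q$, a superblock is therefore good with conditional probability at most $p_*=1/(1+e^{-16\beta m^2})$, whatever the others are. Fix $n$ so large that also $p_n\ge p_*$. The independent law then stochastically dominates $Q$. Since $\Psi_1$ is increasing, $\av{\Psi_1}_0\ge\av{\Psi_1}_Q$.

Let $G^\beta(X,Y)$ be the correlation of the undiluted model with coupling $\beta$ on the same square of blocks. Wells' inequality reads
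\begin{equation}\label{wells}
\av{\Psi_1}_Q\ge\tfrac14G^\beta(X,Y).
\end{equation}
To verify it in our setting, give the undiluted model independent angles $\alpha'$. For any pair $U,V$, put $c=\cos(\alpha_U-\alpha_V)$, $c'=\cos(\alpha'_U-\alpha'_V)$ and $E_\pm=e_Ue_V\pm\frac14$. Then
\begin{equation}
\begin{gathered}
2(e_Ue_Vc-\tfrac14c')=E_+(c-c')+E_-(c+c'),\\
2(e_Ue_Vc+\tfrac14c')=E_+(c+c')+E_-(c-c'),\\
2E_\pm=(e_U+\tfrac12)(e_V\pm\tfrac12)+(e_U-\tfrac12)(e_V\mp\tfrac12).
\end{gathered}
\end{equation}
Use the first line for the observable and the second for the joint Boltzmann weight, and expand the exponential. The difference of the two sides of Eq.~\eqref{wells} becomes a series with nonnegative coefficients in the factors $c\pm c'$ and $e\pm\frac12$. Every product of factors $c\pm c'$ has a nonnegative integral~\cite{Ginibre}. Also $\sum_{e=0,1}(e-\frac12)^j(e+\frac12)^{j'}\ge0$ for all integers $j,j'\ge0$. This proves Eq.~\eqref{wells}.

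Altogether, $G_1(x-y)\ge\frac14\rho_0^2G^\beta(X,Y)$ on a free square whose side is proportional to $L$. By translation invariance, any two distinct sites can be placed in distinct blocks, one of them central. Fact (F3) and its finite-size form now give both claims of Lemma 2. $\square$

\medskip
\renewcommand{\theequation}{D\arabic{equation}}
\setcounter{equation}{0}
\emph{Appendix D: Expansions at large $q$}

\emph{The prefactor.} Take nearest-neighbor couplings $K_{ij}=J$. Slide the arc of rotor $i$ forward by $t\in[0,a]$, and let $\mu_t$ be the weight of the resulting cell. With $u$ the offsets from the arc centers,
\begin{equation}
\partial_t\ln\mu_t=-J\sum_{j\sim i}\av{\sin(\theta_i+t-\theta_j+u_i-u_j)}.
\end{equation}
Without the offsets, the right side would integrate to $-\Delta E_i$. The conditional density of each offset has logarithmic derivative bounded by $\kappa$. Comparison with the densities proportional to $e^{\pm\kappa u}$ gives $|\av{u}|\le\kappa a^2/12$. Since $|u_i-u_j|\le a$, Taylor's formula bounds the effect of the offsets on each averaged sine by $\kappa a^2/6+a^2/2$. Thus $|\delta_i|\le\kappa(\kappa+3)a^3/6$, which is Eq.~\eqref{fine}.

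Now fix $J$ and $f_0$, so that $f$ and $\Delta E_i$ are $O(a)$. Throughout the cell, $\partial_i\ln\nu=-\Delta E_i/a+O(a)$. Up to factors $1+O(a^2)$, uniformly in $L$, $s$ and $i$, we therefore have
\begin{equation}
\begin{aligned}
\sigma_i/\mu&\simeq a^{-1}e^{-\Delta E_i/2},\\
1+e^{\Delta E_i-f}&\simeq2e^{(\Delta E_i-f)/2},\\
1-e^{\delta_i-f}&\simeq fe^{-f/2}.
\end{aligned}
\end{equation}
Equation~\eqref{gamma} gives $\gamma_i\simeq2\omega/(af)=1$, which proves Theorem 2(iii).

\emph{The Glauber frequency.} Let $\gamma\equiv1$, and let $q\to\infty$ along twists that converge to $kL$. Write $H'$ and $H''$ for derivatives with respect to $\theta_i$. A step $\pm a$ changes the energy by $\pm H'\sin a+H''(1-\cos a)$. Its rate is $w_\pm=\frac12[1+\tanh(\pm X-Y)]$, where $X=(f-H'\sin a)/2$ and $Y=H''(1-\cos a)/2$. Hence
\begin{equation}
w_+-w_-=X-X^3/3+O(a^5).
\end{equation}
The internal torques sum to zero, so the site average of $X$ is exactly $f/2$. With a bar denoting the site average,
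\begin{equation}\label{cubic}
\omega_G=\omega-\frac{a^4}{24}\,\overline{\av{(f_0-H')^3}}+O(a^6).
\end{equation}

On smooth functions, $2a^{-2}\mathcal W$ converges uniformly to $\sum_i[\partial_i^2+(f_0-\partial_iH)\partial_i]$. Because $\sum_i\partial_iH=0$, the unique steady state of this diffusion is proportional to $e^{-H}$. At fixed $L$, the Glauber steady states thus converge weakly to the twisted XY measure. In that measure, integration by parts gives
\begin{equation}
\begin{gathered}
\av{H'}=0,\qquad\av{H'^2}=\av{H''},\\
\av{H'^3}=2\av{H'''}=-2\av{H'}=0.
\end{gathered}
\end{equation}
Finally, $\sum_i\partial_i^2H=-2H$. The average in Eq.~\eqref{cubic} therefore tends to $f_0^3-6f_0\varepsilon(k)$. Since $\omega=a^2f_0/2$, Eq.~\eqref{glauber} follows.

\end{document}
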